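# A short proof of Huang's estimate for Weyl sums over primes in short intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Huang's bound for $\sum_{x<n\le x+y}\Lambda(n)e(\alpha n^k)$, where $k\ge3$ and $y=x^\theta$ with $\theta>3/4$. Both terms of the bound are improved along the way. The proof uses one rational approximation to $\alpha$ throughout and quotes no estimate for Weyl sums or complete sums. Its only deep input is Vinogradov's mean value theorem, for which Wooley's 2012 version suffices.

## 1. Introduction

Fix an integer $k\ge3$. For $x^{3/4}\le y\le x$ and real $\alpha$, put
$$S(\alpha)=\sum_{x<n\le x+y}\Lambda(n)e(\alpha n^k),\qquad T=y^2x^{k-2},\qquad Z=yx^{-3/4}.$$
The main theorem of Huang [4] is the following.

**Theorem A.** *Let $y=x^\theta$ with $3/4<\theta\le1$. Let $\delta>0$, $K=2k(k-1)(k^2-k+2)$, $P=x^{2K\delta}$, $Q=T/P$ and*
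$$0<\rho<\min\Big\{\frac{\theta-3/4}{16k(k-1)},\ \delta\Big\}.$$
*Assume $Q\ge y^{2\rho}$. If $1\le q\le Q$, $(a,q)=1$ and $|q\alpha-a|\le1/Q$, then*
$$S(\alpha)\ll y^{1-\rho+\varepsilon}+\frac{yx^\varepsilon}{(q+T|q\alpha-a|)^{1/(2k)}}.\tag{1}$$

The statement in [4] has no lower bound for $Q$, but the proof uses the stronger condition $Q>x^{4k\rho}$, at the end of Proposition 2. We show in §6 that (1) is false when $1\le Q<y^{2\rho}$. So Theorem A covers every choice of parameters for which the printed statement is true. Huang's results on the Waring–Goldbach problem follow from it as in [4, §6].

### Previous work

Liu, Lü and Zhan [9] used multiplicative methods to obtain a bound with main term $yx^\varepsilon(q+T|q\alpha-a|)^{-1/2}$ on the major arcs. Minor arc bounds were proved by Kumchev [7] for $\theta$ near $1$, and by Wei and Wooley [12] for $\theta>5/6$.

Huang's proof follows Kumchev's method. It imports Daemen's major and minor arc estimates for short Weyl sums [2], the latter resting on Vinogradov's mean value theorem. It also imports a gcd-sum estimate of Kawada and Wooley [6]. Each inner sum then has its own rational approximation, which must be traced back to $\alpha$. For type II sums this takes three successive changes of fraction and five auxiliary sums.

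Kumchev and Liu [8, §4] follow the same argument with the sharp mean value theorem, and their bilinear estimates save $Z^{1/(k^2-k+1)}$. Matomäki and Shao [10] treat general polynomials for $\theta>2/3$. Their theorem gives logarithmic savings and their bilinear estimates have unspecified exponents, so these do not give (1).

### What is new

Let $J_s(Y)$ count the solutions of
$$u_1^l+\dots+u_s^l=u_{s+1}^l+\dots+u_{2s}^l\qquad(1\le l\le k)$$
in integers $1\le u_i\le Y$. Vinogradov's mean value theorem states that
$$J_s(Y)\ll_{k,s,\varepsilon}Y^{2s-k(k+1)/2+\varepsilon}.\tag{V}$$
It holds with $s=k(k+1)$ by Wooley [13, Theorem 1.1]. It holds with $s=k(k+1)/2$ by Wooley [14] for $k=3$, and by Bourgain, Demeter and Guth [1] for $k\ge4$.

Define
$$D=\min_{q\in\mathbb N,\ a\in\mathbb Z}\big(q+T|q\alpha-a|\big).\tag{2}$$

**Theorem 1.** *Let $s$ be a positive integer for which (V) holds. For $x\ge2$, $x^{3/4}\le y\le x$ and all real $\alpha$,*
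$$S(\alpha)\ll_{k,s,\varepsilon}yx^\varepsilon\big(D^{-1/2}+Z^{-1/(2s)}\big).$$

This is stronger than (1), but the main contribution is the proof, which occupies §§2–5. We fix the fraction $a/q$ attaining (2) at the start, and restrict to integers coprime to $q$ *before* applying Vaughan's identity.

- If $D$ is large, (V) reduces both types of sum to counting certain integers $v$ with $\|v\alpha\|$ small. One determinant inequality shows that they are all multiples of the same $q$. This replaces all the changes of fraction.
- Coprimality reduces the type II count to counting $k$th roots of unity modulo $q$. This replaces the gcd sums.
- If $D$ is small, orthogonality and comparison of a sum with an integral suffice.

The individual devices are classical. Lemma 1 is Vinogradov's method in its large sieve form (compare [11, Chapter 5] and, recently, [3]). The induction in Lemma 2 is a form of Daemen's binomial descent [2], and a similar induction appears in [10]. Wei and Wooley [12] also apply mean values directly to bilinear sums. They do so in both variables, which gives an exponent of order $k^{-4}$, whereas we use only the longer variable.

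**Theorem 1 implies Theorem A.** Take $s=k(k+1)$. Since $2s\le16k(k-1)$, we have $Z^{-1/(2s)}\le y^{-\rho}$. Let $(a',q')$ attain the minimum in (2); this pair is necessarily coprime. If it equals $(a,q)$, then (1) follows because $D\ge1$. Otherwise
$$1\le|aq'-a'q|\le q'|q\alpha-a|+q|q'\alpha-a'|\le\frac{q'}Q+\frac{T|q'\alpha-a'|}P\le\frac D{\min(P,Q)}.$$
Then $D\ge y^{2\rho}$, and (1) follows again. ∎

## 2. Reduction to two types of sum

Implied constants may depend on $k$, $s$ and $\varepsilon$, and we may assume that $x$ is large. We write $F\lesssim G$ if $F\ll x^\varepsilon G$ for every $\varepsilon>0$. The distance from $t$ to the nearest integer is $\|t\|$. We put $\eta=1/\log x$, so any quantity that is $O(\eta)$ is smaller than $1/2$.

In §§2–5, the coprime pair $(a,q)$ attains the minimum in (2). Put
$$\beta=\alpha-a/q,\qquad B=1+T|\beta|,\qquad\text{so that}\quad D=qB.$$
Dirichlet's approximation theorem gives $D\le2\sqrt T$.

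Let $\chi$ be the indicator function of the integers coprime to $q$. Let $\kappa$ be the number of solutions of $z^k\equiv1\pmod q$. The map $z\mapsto z^k$ is $\kappa$-to-one on the reduced residues, and $\kappa\le2k^{\omega(q)}\lesssim1$. Finally, let $I_n$ be the real interval $(x/n,(x+y)/n]$.

A *type I sum* is
$$W_1=\sum_{m\in I}\chi(m)e(\alpha n^km^k),$$
where $n\le x^{1/4}$, $(n,q)=1$, and $I$ is a subinterval of $I_n$. A *type II sum* is
$$W_2=\sum_{N<n\le2N}c_n\sum_{m\in I_n}b_me(\alpha n^km^k),$$
where $x^{1/4}\le N\le2x^{1/2}$, $|c_n|\le\chi(n)$ and $|b_m|\le\chi(m)$.

**Proposition.** *Put $E=Z^{-1/(2s)}$ if $D>Z$, and $E=D^{-1/2}$ if $D\le Z$. Then $W_1\lesssim Ey/n$ and $W_2\lesssim Ey$.*

**The Proposition implies Theorem 1.** Replacing $\Lambda$ by $\Lambda\chi$ changes $S(\alpha)$ by at most $\omega(q)\log 2x\lesssim1$. Let $U=x^{1/4}$. On the integers exceeding $U$, Vaughan's identity reads
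$$\Lambda=\mu_{\le U}*\log\ -\ (\mu_{\le U}*\Lambda_{\le U})*1\ +\ \mu_{>U}*(\Lambda_{>U}*1).$$
Each bracketed function is at most $\log$ in absolute value, and $\chi$ is completely multiplicative.

The first term gives type I sums after partial summation. The second gives type I sums for $n\le U$ and type II sums for $U<n\le U^2=x^{1/2}$.

In the third term both variables exceed $U$. Where the first variable is at most $x^{1/2}$, call it $n$. In the remaining part the second variable is at most $2x^{1/2}$, and we call that one $n$. Dyadic subdivision gives $O(\log x)$ type II sums. Since $\sum_{n\le U}1/n\ll\log x$, we obtain $S(\alpha)\lesssim Ey$. ∎

For type II sums we use the notation
$$X=x/N,\qquad Y=y/N,\qquad H=yN/x.\tag{3}$$
The range of $N$ and the inequalities $1\le Z\le x^{1/4}$ give
$$Z\le H\le N,\qquad Y^2\ge X/2,\qquad Y\ge Z^2/2.\tag{4}$$

## 3. Two lemmas

**Lemma 1.** *Let $1\le H,Y\le x$, and let $\mathcal J$ be a set of integers in an interval of length $2H$. For $t\in\mathcal J$, let $g_t$ be a real polynomial of degree at most $k$, and let $\mathcal U_t\subseteq[1,3Y]$ be an interval.*

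*Call $t,t'\in\mathcal J$ neighbours if $|t-t'|\le\eta H$ and, for each $1\le l\le k$, the coefficient of $u^l$ in $g_t(u)-g_{t'}(u)$ is within $\eta Y^{-l}$ of an integer. If every $t$ has at most $R$ neighbours, itself included, then for any $|b_u|\le1$,*
$$\sum_{t\in\mathcal J}\Big|\sum_{u\in\mathcal U_t}b_ue(g_t(u))\Big|\lesssim HY(R/H)^{1/(2s)}.$$

*Proof.* Splitting $\mathcal J$ into $O(\log x)$ parts, we may assume that its diameter is at most $\eta H$. Next, write
$$1_{\mathcal U_t}(u)=\int_0^1e(\lambda u)\sum_{u'\in\mathcal U_t}e(-\lambda u')\,d\lambda.$$
The sum here is $O(\min(Y,\|\lambda\|^{-1}))$ uniformly in $t$, and $e(\lambda u)$ can be absorbed into $b_u$. So, at the cost of a logarithm, we may assume that $\mathcal U_t=[1,3Y]$. We may also assume that $g_t(0)=0$.

Let $F_t$ be the inner sum in the lemma, and let $\xi_t\in\mathbb R^k$ be the coefficient vector of $g_t$. Grouping terms by $h_l=u_1^l+\dots+u_s^l$ gives
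$$F_t^s=\sum_{h\in\mathbb Z^k}r(h)e(h\cdot\xi_t),\qquad\sum_h|r(h)|^2\le J_s(3Y).$$
Here $r$ is independent of $t$ and is supported where $|h_l|\le s(3Y)^l$ for all $l$.

Put $A_l=Y^l/\eta$ and
$$\Phi(h)=\prod_{l=1}^k\Big(\frac{\sin(\pi h_l/A_l)}{\pi h_l/A_l}\Big)^2.$$
Then $\Phi\ge1/2$ on the support of $r$, and Poisson summation gives
$$\sum_h\Phi(h)e(h\cdot\xi)=\prod_{l=1}^kA_l\max(0,1-A_l\|\xi_l\|).$$
At $\xi=\xi_t-\xi_{t'}$ this vanishes unless $t$ and $t'$ are neighbours.

Choose $z_t$ of modulus $1$ with $|F_t|^s=z_tF_t^s$. Cauchy's inequality in $h$ and (V) give
$$\Big(\sum_t|F_t|^s\Big)^2\le2J_s(3Y)\sum_h\Phi(h)\Big|\sum_tz_te(h\cdot\xi_t)\Big|^2\ll J_s(3Y)\,A_1\cdots A_k\,HR\lesssim Y^{2s}HR.$$
By Hölder's inequality, $\sum_t|F_t|\lesssim H^{1-1/s}Y(HR)^{1/(2s)}$, as required. ∎

**Lemma 2.** *Let $1\le d\le k$, $X,Y\ge1$ and $L=YX^{d-1}$. Suppose that $Y^2\gg X$ and $L\gg\sqrt T$. Let $v,w_1,\dots,w_d$ be integers with $w_d=1$ and*
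$$|v|\ll\eta T/L,\qquad w_l\asymp X^{d-l},\qquad\|w_lv\alpha\|\ll\eta Y^{-l}\quad(1\le l\le d).$$
*Then $q\mid v$ and $|v|\ll T/(LB)$.*

*Proof.* Write $v\alpha=j+\gamma$ with $j\in\mathbb Z$ and $|\gamma|=\|v\alpha\|$. We claim that $|w_l\gamma|\ll\eta Y^{-l}$ for every $l$. This holds for $l=d$. If it holds for $l+1\ge2$, then
$$|w_l\gamma|\ll X|w_{l+1}\gamma|\ll\eta X/Y^2\ll\eta.$$
So $|w_l\gamma|<1/2$, whence $|w_l\gamma|=\|w_lv\alpha\|$, and the claim holds for $l$.

Taking $l=1$ gives $|\gamma|\ll\eta/L$. Therefore
$$|av-jq|\le|v|\,|q\alpha-a|+q|\gamma|\ll\eta D/L\ll\eta,$$
so $av=jq$. Hence $q\mid v$ and $\gamma=v\beta$. Finally, $|v|B=|v|+T|\gamma|\ll T/L$. ∎

## 4. Proof of the Proposition when $D>Z$

**Type II.** Use the notation (3). Split $(N,2N]$ into $O(N/H)$ intervals $(N_1,N_2]$ of length at most $H$. Let $\mathcal J$ be the set of integers coprime to $q$ in one of them, and put $m_0=\lfloor x/N_2\rfloor\asymp X$. We have
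$$\frac{x+y}{N_1}-\frac x{N_2}\le\frac yN+\frac{xH}{N^2}=2Y.$$
So for $n\in\mathcal J$, every integer $m\in I_n$ has the form $m_0+u$ with $1\le u\le3Y$. We apply Lemma 1 to $g_n(u)=\alpha n^k(m_0+u)^k$.

If $n$ and $n'$ are neighbours, then Lemma 2 applies with
$$d=k,\qquad v=n^k-n'^k,\qquad w_l=\binom klm_0^{k-l}.$$
Indeed, $w_lv\alpha$ is the coefficient of $u^l$ in $g_n-g_{n'}$, we have $Y^2\gg X$ by (4), and
$$L=yx^{k-1}N^{-k}\gg yx^{k/2-1}=\sqrt T,\qquad T/L=HN^{k-1},\qquad|v|\asymp|n-n'|N^{k-1}.$$
Thus $n'^k\equiv n^k\pmod q$ and $|n-n'|\ll H/B$.

Given $n$, this confines $n'$ to $\kappa$ residue classes modulo $q$ in an interval of length $O(H/B)$. So we may take $R\ll\kappa(1+H/D)\lesssim H/Z$. Lemma 1 gives
$$W_2\lesssim(N/H)\,HYZ^{-1/(2s)}=yZ^{-1/(2s)}.$$

**Type I.** Here put $X=x/n$ and $Y=y/n$, so that $Y^2\ge X$ and $Y\ge Z$. Since
$$\chi(m)=\sum_{r\mid q}\frac{\mu(r)}r\sum_{z=1}^re(zm/r),$$
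we have $|W_1|\le\tau(q)|W|$, where $W=\sum_{m\in I}e(\alpha n^km^k+\lambda m)$ for some real $\lambda$. Substituting $m=t-u$ for each integer $1\le u\le Y$ gives
$$\lfloor Y\rfloor\,|W|\le\sum_{X<t\le X+2Y}\Big|\sum_{\substack{1\le u\le Y\\ t-u\in I}}e(-\lambda u)\,e\big(\alpha n^k(t-u)^k\big)\Big|.$$
We apply Lemma 1 with $H=Y$ and $g_t(u)=\alpha n^k(t-u)^k$.

If $t\ne t'$ are neighbours, then Lemma 2 applies with $d=k-1$, $w_{k-1}=1$ and
$$v=kn^k(t-t'),\qquad w_l=\binom kl\frac{t^{k-l}-t'^{k-l}}{t-t'}\asymp X^{k-1-l}\quad(1\le l\le k-2).$$
Indeed, $w_lv\alpha$ is $\pm1$ or $\pm k$ times the coefficient of $u^l$ in $g_t-g_{t'}$. Also, since $n\le x^{1/4}$ and $k\ge3$,
$$L=yx^{k-2}n^{1-k}\ge yx^{k/2-1}=\sqrt T,\qquad T/L=n^kY.$$

As $(n,q)=1$, we conclude that $k(t-t')$ is a multiple of $q$ of size $O(Y/B)$. So we may take $R\ll1+Y/D\ll Y/Z$. Lemma 1 gives $W_1\lesssim YZ^{-1/(2s)}$. ∎

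## 5. Proof of the Proposition when $D\le Z$

For an integer $v$ and an interval $I\subseteq I_n$, put
$$G(v)=\frac1q\sum_{r\bmod q}\chi(r)e(avr^k/q),\qquad\Omega=1+|v\beta|\,yx^{k-1}n^{-k}.$$
The function $e(v\beta t^k)$ has total variation $O(\Omega)$ on $I$. Comparing sum and integral in each residue class modulo $q$ gives
$$\sum_{m\in I}\chi(m)e(v\alpha m^k)=G(v)\int_Ie(v\beta t^k)\,dt+O(q\Omega).\tag{5}$$
The trivial bound and one integration by parts give
$$\int_Ie(v\beta t^k)\,dt\ll\frac y{n\Omega}.\tag{6}$$

**Type I.** Take $v=n^k$. Then $\Omega=1+T|\beta|x/y$ lies between $B$ and $Bx/y$.

The function $G$ is constant on the $\varphi(q)/\kappa$ reduced residues that are $k$th powers, and orthogonality gives $\sum_{z\bmod q}|G(z)|^2=\kappa\varphi(q)/q$. Hence $|G(n^k)|\le\kappa q^{-1/2}$. By (5) and (6),
$$W_1\lesssim\frac y{nq^{1/2}B}+\frac{Dx}y\ll\frac y{nD^{1/2}}.$$
The last step holds because $Dx/y\le x^{1/4}$, whereas $y/(nD^{1/2})\ge x^{1/2}$.

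**Type II.** Use the notation (3), let $n,n'$ range over $(N,2N]$, and write $v=n^k-n'^k$. Cauchy's inequality in $m\le2X$ gives
$$|W_2|^2\le2X\sum_{n,n'}c_n\overline{c_{n'}}\sum_{m\in I_n\cap I_{n'}}\chi(m)e(v\alpha m^k).$$
The intervals $I_n$ and $I_{n'}$ meet only if $|n-n'|\le2H$. There are $O(NH)$ such pairs, and for each of them
$$\Omega\asymp1+T|\beta|\frac{|n-n'|}H\asymp1+B\frac{|n-n'|}H\ll B.$$

Apply (5) to the inner sums. The error terms total $O(NHD)$. The main terms total
$$M=\frac1q\sum_{r\bmod q}\chi(r)\Psi(ar^k),\qquad\text{where}\quad\Psi(z)=\int_0^\infty\Big|\sum_{n:\ t\in I_n}c_n\,e\Big(\frac{zn^k}q+\beta n^kt^k\Big)\Big|^2dt.$$
Now $\Psi\ge0$, and each residue $z$ equals $ar^k$ for at most $\kappa$ reduced residues $r$. So orthogonality and (6) give
$$M\le\frac\kappa q\sum_{z\bmod q}\Psi(z)\lesssim\sum_{\substack{n^k\equiv n'^k\ (\mathrm{mod}\ q)\\|n-n'|\le2H}}\frac{\chi(nn')\,Y}{1+B|n-n'|/H}.$$

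Given $n$, the integer $n'$ lies in one of $\kappa$ classes modulo $q$. For each $j\ge0$, each class contains at most two $n'$ with $jq\le|n-n'|<(j+1)q$. Hence
$$M\lesssim NY\Big(1+\sum_{1\le j\le2H}\frac H{jD}\Big)\lesssim NY\Big(1+\frac HD\Big).$$
Since $XNYH=y^2$, we obtain
$$|W_2|^2\lesssim y^2\Big(\frac1H+\frac1D+\frac DY\Big)\ll\frac{y^2}D.$$
Here we used $H\ge D$ and $Y\ge D^2/2$, which follow from (4).

This proves the Proposition, and with it Theorem 1 and Theorem A. ∎

## 6. The condition on $Q$ is necessary

This section is not used in the proof. Fix $\theta,\delta,\rho$ as in Theorem A, but suppose that $Q=y^{2\rho'}$ with $0\le\rho'<\rho$.

By the prime number theorem in arithmetic progressions, there is a prime $p\equiv1\pmod k$ with $Q<p\ll Q$. The $k$th powers occupy $1+(p-1)/k\le p/2$ residue classes modulo $p$. Orthogonality and Cauchy's inequality therefore give
$$\sum_{b\bmod p}|S(b/p)|^2=p\sum_{z\bmod p}\Big(\sum_{\substack{x<n\le x+y\\ n^k\equiv z\ (\mathrm{mod}\ p)}}\Lambda(n)\Big)^2\ge2S(0)^2.$$
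Huxley's theorem [5] gives $S(0)\sim y$ for $\theta>7/12$. So some $b\not\equiv0\pmod p$ satisfies
$$|S(b/p)|\gg yp^{-1/2}\gg y^{1-\rho'}.$$

On the other hand, for $\alpha=b/p$ and any $q\le Q<p$, we have $T|q\alpha-a|\ge T/p\gg x^{k-1}$. The right side of (1) is then $O(y^{1-\rho+\varepsilon})$, so (1) fails.

Since $D=p$ for this $\alpha$, taking $\rho'>0$ also shows that the exponent $1/2$ in Theorem 1 cannot be increased.
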